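\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Superradiance without a Threshold in Two- and Three-Dimensional Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold for superradiance of a uniform Fermi gas in a cavity vanishes at one filling in one dimension, and is finite in the equilibrium theory of two and three dimensions. Spinless fermions, however, are collisionless and conserve their quasimomentum distribution. We show that this allows a vanishing threshold in two and three dimensions. Within the mean-field dynamics of a lossy cavity, we prove that a three-dimensional gas of any density, prepared in its ground state at strong pumping, remains superradiant at every nonzero pump strength if the pump is lowered slowly enough. The ramp itself produces a perfectly nested Fermi surface. We find the photon number asymptotically at weak pumping. The proof rests on a Lee-Yang theorem for the lowest Bloch band, which also shows that, for any occupation of this band, the susceptibility criterion is the exact nonlinear threshold.
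\end{abstract}
\maketitle

Superradiant self-organization has been observed in Bose condensates \cite{Baumann}, in degenerate and unitary Fermi gases \cite{Zhang,Helson}, and in mesoscopic Fermi gases \cite{Orsi}. These experiments raise a transverse pump until the atoms order and scatter light into the cavity. The pump strength required is one of the most direct probes of quantum statistics in such systems.

For spinless fermions this threshold was calculated by Chen, Yu and Zhai \cite{CYZ}, by Keeling, Bhaseen and Simons \cite{KBS}, and by Piazza and Strack \cite{PS}. It vanishes in one dimension when the Fermi surface (FS) is nested. In two and three dimensions nesting is imperfect, the threshold is finite, and Pauli blocking raises it at high density \cite{CYZ}. Vanishing thresholds beyond one dimension have been found for an infinitely deep pump lattice \cite{KBS}, for a half-filled tight-binding band \cite{lattice}, and for degenerate shells of a finite system \cite{Pauli}. Each needs a special filling. First-order transitions and finite hysteresis loops have also been found \cite{KBS,PS,Xu}.

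The equilibrium phase diagrams let the atoms refill the lowest available states whenever the light field changes. A collisionless gas cannot do so, because the light is periodic in space and conserves quasimomentum. This is the principle of band mapping, which turns a filled band into a momentum distribution shaped like the Brillouin zone \cite{Kohl}. Nonthermal occupations are also known to sustain a superconducting gap beyond its equilibrium range \cite{Eliashberg}. Here the two ideas meet, since the faces of the zone are perfectly nested by the photon momentum.

In this letter we prove three results for the geometry of Ref.~\cite{CYZ}. (i) For any occupation of the lowest band, the susceptibility criterion is exact: the ordered state in this band is unique up to sign and appears continuously. (ii) If the occupation is bounded below near the center of a zone face, the threshold is zero in two and three dimensions, and the photon number is given by Eq.~(\ref{photons}). (iii) The gas prepares such a state by itself. A slow ramp from the strongly pumped ground state keeps it superradiant down to any nonzero pump, at every density in three dimensions and at one atom per cell in two.

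\textit{Model.} We set $\hbar=k_0=E_{\rm r}=1$, where $k_0$ is the optical wave number and $E_{\rm r}$ the recoil energy. The cavity lies along $\hat x$ and the pump along $\hat y$. Motion along $\hat z$ is either frozen or free. The light is red detuned from the atomic line, so the pump lattice has depth $V_0=-v<0$ and the light shift per photon is $U_0<0$. With $\eta_0=\sqrt{U_0V_0}$ and cavity amplitude $\alpha$, an atom moves in the plane according to
\begin{equation}
H=-\nabla^2-v\cos^2y-hW,\qquad W=\cos x\cos y, \label{H}
\end{equation}
where $h=-2\eta_0\,{\rm Re}\,\alpha$. For $N$ atoms the cavity obeys \cite{CYZ}
\begin{equation}
i\dot\alpha=(D-i\kappa)\alpha+\eta_0N\Theta . \label{cavity}
\end{equation}
Here $\Theta=\langle W\rangle$ is the order parameter per atom, $\kappa\ge0$ is the decay rate, and $D=-\tilde\Delta_c>0$ is the detuning including the dispersive shift. All our statements concern these mean-field equations, which describe the limit $N\to\infty$ at fixed time \cite{kinetics}.

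We hold $D$ constant and omit the residual lattice $U_0|\alpha|^2\cos^2x$, as in Ref.~\cite{Xu}. In a steady state its depth is $N|U_0\Theta|/2D$ times $|h|$. It can change the order of the transition \cite{KBS}, so the omission is an assumption of (i) and (iii). We restore it at the end and show that the threshold in (ii) remains zero.

Define
\begin{equation}
\omega^2=D^2+\kappa^2,\qquad \mathcal C=\frac{\omega^2}{4DN|U_0|},\qquad \lambda=\frac{v}{2\mathcal C},
\end{equation}
and $\xi=-\omega\sqrt{2/DN}\,{\rm Re}\,\alpha$. Eliminating ${\rm Im}\,\alpha$ from Eq.~(\ref{cavity}) gives, even for a time-dependent pump,
\begin{equation}
\ddot\xi+2\kappa\dot\xi+\omega^2\xi=\omega^2\sqrt\lambda\,\Theta,\qquad h=\sqrt\lambda\,\xi . \label{osc}
\end{equation}
A steady state has $h=\lambda\Theta$ and $|\alpha|^2=Nh^2/2\lambda D$. In this notation the criterion of Ref.~\cite{CYZ} is $vf>\mathcal C$, where $f$ is the dimensionless susceptibility.

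\textit{Method.} At quasimomentum ${\bf q}$, the Hamiltonian acts on the plane waves ${\bf k}={\bf q}+n_1(1,1)+n_2(1,-1)$. Let $\gamma_{\bf q}\ge0$ be the one-body density matrix per atom in this space, traced over $k_z$. We assume finite kinetic energy and write $\int_{\bf q}$ for the zone average. Since $\dot\gamma_{\bf q}=-i[H,\gamma_{\bf q}]$, the distribution
\begin{equation}
\rho({\bf q})={\rm Tr}\,\gamma_{\bf q},\qquad \textstyle\int_{\bf q}\rho=1,
\end{equation}
is conserved. The energy per atom,
\begin{equation}
\mathcal E=\int_{\bf q}{\rm Tr}(H\gamma_{\bf q})+\frac{\xi^2}{2}+\frac{\dot\xi^2}{2\omega^2},
\end{equation}
obeys
\begin{equation}
\dot{\mathcal E}=\dot v\int_{\bf q}{\rm Tr}(\partial_vH\,\gamma_{\bf q})-\frac{2\kappa\dot\xi^2}{\omega^2}, \label{balance}
\end{equation}
with $\partial_v$ taken at fixed $\xi$. It cannot increase at constant pump.

Let $e({\bf q};v,h)$ be the lowest eigenvalue of $H$ and $P$ its projector. The eigenvalue is even in $h$, as the translation $x\to x+\pi$ shows. We define
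\begin{equation}
E(v,h)=\int_{\bf q}\rho\,e,\qquad F(v,\xi)=E(v,\sqrt\lambda\,\xi)+\frac{\xi^2}{2}.
\end{equation}
Then $\mathcal E\ge F$, with equality when $\gamma_{\bf q}=\rho P$ and $\dot\xi=0$.

For $h>0$, the off-diagonal plane-wave elements of $H$ are nonpositive and connect all states. By the Perron-Frobenius theorem \cite{RS}, $e$ is simple for every ${\bf q}$ and its eigenvector has positive components. Hence $e$ and $P$ are analytic in $(v,h)$. By compactness, the direct gap above $e$ has a positive lower bound when $(v,h)$ ranges over a compact set with $h>0$.

\textit{Convexity of the Lowest Band.} Put $s=h^2$ and $\varphi=-\partial e/\partial s$. We claim that, for all ${\bf q}$, $v\ge0$ and $s>0$,
\begin{equation}
0<\varphi\le\frac1{2\sqrt s},\qquad \partial_s\varphi\le0,\qquad \partial_s^2\varphi\ge0 . \label{convex}
\end{equation}
The first pair of inequalities follows from $\varphi=\langle W\rangle/2h$ and the positivity of the eigenvector. For the others we use the Lee-Yang method \cite{LY,Newman}, in the form of operations that preserve a zero-free half-plane \cite{LS,BB}. It applies at every ${\bf q}$, even though a Bloch phase makes the position-space path integral complex.

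Represent the plane wave $(n_1,n_2)$ by the monomial $w_1^{n_1}w_2^{n_2}$. The kinetic energy is $k^2=2\mathcal D_1^2+2\mathcal D_2^2$, where $\mathcal D_j=w_j\partial_{w_j}+p_j$ and $p_{1,2}=(q_x\pm q_y)/2$. With $\tau=\beta/L$, the Trotter formula gives $e^{-\beta(H+v/2)}=\lim_{L\to\infty}(e^{-\tau k^2}T)^L$, where
\begin{align}
T={}&\Big(1+\frac{\tau vw_1}{4w_2}\Big)\Big(1+\frac{\tau vw_2}{4w_1}\Big)\nonumber\\
&\times\prod_{j=1,2}\Big(1+\frac{\tau hw_j}{4}\Big)\Big(1+\frac{\tau h}{4w_j}\Big).
\end{align}
Call a Laurent polynomial in $(w_1,w_2,h)$ stable if it has no zero when all three variables have positive real part. A product or ratio of two such numbers is never real and negative, so $T$ is stable.

The operator $e^{-\tau k^2}$ preserves stability. To see this, fix all variables except $w=w_j$ and write a stable polynomial as $Q=c\,w^{n_0}\prod_l(w-u_l)$, with ${\rm Re}\,u_l\le0$. Then
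\begin{equation}
(m+\mathcal D_j)Q=wQ\Big[\frac{m+p_j+n_0}{w}+\sum_l\frac1{w-u_l}\Big].
\end{equation}
For large $m$ every term in the bracket has positive real part, so $(m+\mathcal D_j)Q$ is stable. The substitution $w\to1/w$ gives the same conclusion for $m-\mathcal D_j$. Neither operator adds monomials, so both can be iterated with the same $m$. Now $(1-\mathcal D_j^2/m^2)^{\lfloor2\tau m^2\rfloor}Q$ tends to $e^{-2\tau\mathcal D_j^2}Q$ as $m\to\infty$. This limit is not identically zero, and it is stable by Hurwitz's theorem. Taking $p_j=0$ and $\tau\to\infty$ shows further that the coefficient of $w_j^0$ in $Q$ is stable or identically zero.

Let $Z_L(h)$ be the coefficient of $w_1^0w_2^0$ in $(e^{-\tau k^2}T)^L1$. It is an even polynomial with $Z_L(0)>0$, and we have just shown that it has no zero with ${\rm Re}\,h>0$. Therefore
\begin{equation}
Z_L=Z_L(0)\prod_l(1+s/s_l),\qquad s_l>0 .
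\end{equation}
The second finite differences of $\ln Z_L$ in $s$ are thus nonpositive, and the third are nonnegative. These signs survive pointwise limits. The ground state overlaps the plane wave $(0,0)$, so
\begin{equation}
-e-\frac v2=\lim_{\beta\to\infty}\lim_{L\to\infty}\beta^{-1}\ln Z_L .
\end{equation}
This proves Eq.~(\ref{convex}).

\textit{Exact Threshold.} Let $\Phi(s)=\int_{\bf q}\rho\,\varphi$. By Eq.~(\ref{convex}), $\Phi$ is positive and convex and tends to zero at infinity. Hence $\Phi'<0$ everywhere. At $h=0$ the lowest level is simple for almost every ${\bf q}$. Second-order perturbation theory and monotone convergence then give
\begin{equation}
\Phi(0^+)=f=\int_{\bf q}\rho\sum_{m>1}\frac{|W_{m1}|^2}{\omega_m}\in(0,\infty], \label{f}
\end{equation}
where $W_{m1}$ and $\omega_m$ are the matrix elements and excitation energies at $h=0$. For a Fermi sea inside the lowest band, this is the $f$ of Ref.~\cite{CYZ}.

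A steady state with $\gamma_{\bf q}=\rho P$ has $\Theta=2h\Phi(h^2)$. It is superradiant exactly when
\begin{equation}
\Phi(h^2)=\mathcal C/v . \label{gap}
\end{equation}
If $vf\le\mathcal C$ there is no solution. If $vf>\mathcal C$ there is exactly one positive solution $h_*=\sqrt\lambda\,\xi_*$. Since $\partial_\xi F=\xi(1-2\lambda\Phi)$, the points $\pm\xi_*$ are the global minima of $F$, and
\begin{equation}
\partial_\xi^2F(v,\xi_*)=-4\lambda^2\xi_*^2\,\Phi'(h_*^2)>0 . \label{hess}
\end{equation}
So $h_*$ is smooth in $v$ where it exists. It tends to zero on approaching any $v>0$ with $vf\le\mathcal C$, because $h_*\le\lambda$ and a positive limit point would solve Eq.~(\ref{gap}) there.

Below threshold, $\Phi\le f$ gives $F(v,\xi)\ge F(v,0)+(1-vf/\mathcal C)\xi^2/2$. At constant pump, Eq.~(\ref{balance}) then implies
\begin{equation}
\xi(t)^2\le\frac{2[\mathcal E(0)-F(v,0)]}{1-vf/\mathcal C}
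\end{equation}
for all $t\geq0$. The normal state is nonlinearly stable, and no first-order transition can preempt the criterion $vf=\mathcal C$. This is result (i).

\textit{Perfect Nesting.} Take the zone $0\le q_x<1$, $-1\le q_y<1$, so that $\int_{\bf q}=\frac12\int dq_xdq_y$. At $h=0$ the states with even and odd $n_1+n_2$ decouple, and $W$ connects only opposite sectors. Let $\epsilon(k)$ be the lowest band of the pump lattice, which is even and has period 2. The lowest levels of the two sectors are $q_x^2+\epsilon(q_y)$ and $(1-q_x)^2+\epsilon(q_y-1)$. Their difference is
\begin{equation}
\delta({\bf q})=1-2q_x+\epsilon(q_y-1)-\epsilon(q_y).
\end{equation}
The Bragg line $\delta=0$ moves with $v$, but it always passes through ${\bf q}_0=(\frac12,\frac12)$.

The matrix element $W_{\bf q}$ between these two levels is continuous and positive near ${\bf q}_0$, since both eigenvectors have nonnegative plane-wave components. Equation (\ref{f}) gives $f\ge\int_{\bf q}\rho W_{\bf q}^2/|\delta|$, and $\delta$ is linear in $q_x$. Consequently
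\begin{equation}
\rho\ge c>0\ \text{near}\ {\bf q}_0\quad\Longrightarrow\quad f=\infty\ \text{for all}\ v>0 . \label{infinite}
\end{equation}
Equation (\ref{gap}) then has a solution at every pump strength. The distribution of $k_z$ plays no role.

Suppose also that $\rho$ is continuous, and let $\bar\rho=\frac12\int_{-1}^1\rho(1-|q_y|,q_y)\,dq_y>0$ be its average on the zone faces. Then, as $v\to0$,
\begin{equation}
\ln\frac{|\alpha|^2}{N}=-\frac{32\,\mathcal C}{\bar\rho\,v}\,[1+o(1)] . \label{photons}
\end{equation}
To derive this, set $M(\delta,h)=\sqrt{\delta^2/4+h^2}-|\delta|/2$. Bounding each sector by its lowest level and using $\|W\|\le1$, we find
\begin{equation}
0\le e({\bf q};v,0)-e({\bf q};v,h)\le M(\delta,h). \label{crude}
\end{equation}
The $q_x$ integral of $M$ is $O(h^2\ln h^{-1})$, uniformly in $q_y$ and $v$.

Now fix $0<|q_y|<1$ and let $v,h\to0$. The Bragg point tends to $q_x=1-|q_y|$, and $W_{\bf q}\to\frac14$. Near that point all other levels stay a finite distance away. Degenerate perturbation theory therefore gives the energy difference in Eq.~(\ref{crude}) as $M(\delta,hW_{\bf q})+O(h^2)$. Away from it the difference is $O(h^2)$. Its $q_x$ integral with weight $\rho$ is thus $[\rho(1-|q_y|,q_y)/16+o(1)]\,h^2\ln h^{-1}$. Dominated convergence in $q_y$ yields
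\begin{equation}
G(s)\equiv E(v,0)-E(v,h)=\Big[\frac{\bar\rho}{16}+o(1)\Big]h^2\ln\frac1h .
\end{equation}
Since $G'=\Phi$ decreases, $[G(2s)-G(s)]/s\le\Phi(s)\le G(s)/s$. Hence $\Phi=[\bar\rho/16+o(1)]\ln h^{-1}$. As $h_*\le\lambda\to0$, Eq.~(\ref{gap}) gives Eq.~(\ref{photons}). This is result (ii).

\textit{Slow Ramps.} We next show that the dynamics follows this branch. Fix $\rho$ and an interval $0<v_1\le v\le v_2$ on which $vf>\mathcal C$. Let $v(t)=\bar v(rt)$ for $t\le1/r$, where $\bar v$ is a fixed $C^2$ function with values in this interval, and hold $v$ constant afterwards. Define the excess energy and the excited fraction by
\begin{equation}
X=\mathcal E-F(v,\xi_*),\qquad n_{\rm ex}=\int_{\bf q}{\rm Tr}(P^\perp\gamma_{\bf q}),
\end{equation}
with $P^\perp=1-P$. We claim that if $\xi(0)>0$, and $X(0)$ and $r$ are small enough, then for all $t\ge0$
\begin{equation}
(\xi-\xi_*)^2+\dot\xi^2+n_{\rm ex}\le K\,[X(0)+r] . \label{adiabatic}
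\end{equation}
Here and below, $K$ and the constants in $O(\cdot)$ are independent of $r$, $t$ and $X(0)$. The proof combines the energy balance with the commutator identity of adiabatic theory \cite{Kato}; a related nonlinear adiabatic theorem is given in Ref.~\cite{FJ}.

The excess energy is a sum of three nonnegative terms,
\begin{equation}
X=[F(v,\xi)-F(v,\xi_*)]+\int_{\bf q}{\rm Tr}[(H-e)\gamma_{\bf q}]+\frac{\dot\xi^2}{2\omega^2}.
\end{equation}
Let $B>0$ be the minimum of the barrier $F(v,0)-F(v,\xi_*)$ over the interval. As long as $X<B/2$, the field $\xi$ stays in a fixed compact subset of $(0,\infty)$. The band gap, the uniqueness of $\xi_*$ and Eq.~(\ref{hess}) then bound the left side of Eq.~(\ref{adiabatic}) by $KX$. It remains to bound $X$.

Let $A$ be either $W$ or $\partial_vH$, and define
\begin{equation}
R=(H-e)^{-1}P^\perp,\qquad S=-i(RAP-PAR).
\end{equation}
Then $i[H,S]=P^\perp AP+PAP^\perp$. With $\sigma_A=\int_{\bf q}{\rm Tr}(S\gamma_{\bf q})$, the equation of motion gives
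\begin{equation}
\int_{\bf q}{\rm Tr}(A\gamma_{\bf q})=\int_{\bf q}\rho\,{\rm Tr}(AP)+\dot\sigma_A-\int_{\bf q}{\rm Tr}(\dot S\gamma_{\bf q})+O(n_{\rm ex}).
\end{equation}
In the plane-wave basis $H$, $A$ and $P$ are real and symmetric. Thus $S$ and $\dot S$ are antisymmetric, and $PSP=P\dot SP=0$. By the Cauchy-Schwarz inequality, a bounded operator with vanishing $PP$ block has an expectation value of at most $K\sqrt{n_{\rm ex}}$ times its norm. Also $\|\dot S\|=O(r+\sqrt X)$. It follows that $\sigma_A=O(\sqrt X)$ and
\begin{equation}
\int_{\bf q}{\rm Tr}(A\gamma_{\bf q})=\int_{\bf q}\rho\,{\rm Tr}(AP)+\dot\sigma_A+O(X+r). \label{virial}
\end{equation}

Insert Eq.~(\ref{virial}) with $A=W$ into Eq.~(\ref{osc}):
\begin{equation}
\frac{\ddot\xi+2\kappa\dot\xi}{\omega^2}=-\partial_\xi F(v,\xi)+\sqrt\lambda\,\dot\sigma_W+O(X+r).
\end{equation}
Expand $\partial_\xi F$ about $\xi_*$, and use that functions of $v$ have time derivatives $O(r)$. This gives $\xi-\xi_*=\dot\sigma+O(X+r)$, where
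\begin{equation}
\sigma=\frac{\sqrt\lambda\,\sigma_W-[\dot\xi+2\kappa(\xi-\xi_*)]/\omega^2}{\partial_\xi^2F(v,\xi_*)}=O(\sqrt X).
\end{equation}
Next use Eq.~(\ref{virial}) with $A=\partial_vH$ in Eq.~(\ref{balance}). Because $\partial_\xi F(v,\xi_*)=0$,
\begin{align}
\dot X&\le\dot v\,[\partial_vF(v,\xi)-\partial_vF(v,\xi_*)+\dot\sigma_A+O(X+r)]\nonumber\\
&=\dot v\,[\dot\Sigma+O(X+r)],
\end{align}
with $\Sigma=\sigma_A+\sigma\,\partial_\xi\partial_vF(v,\xi_*)=O(\sqrt X)$.

Put $Y=X-\dot v\Sigma$. Then $|Y-X|\le X/2+Kr^2$. Since $\ddot v=O(r^2)$, we also have $\dot Y\le Kr(X+r)$. Gr\"onwall's inequality on $0\le t\le1/r$ gives $X\le K[X(0)+r]$. For small $X(0)$ and $r$ this stays below $B/2$, which closes the argument. After the ramp $X$ cannot increase. Equation (\ref{adiabatic}) therefore holds for all times and for every $\kappa\ge0$.

\textit{Determining the Hysteresis Loop.} We now start from the ground state of the equilibrium theory. It minimizes $\mathcal E$ plus the kinetic energy along $\hat z$, over $\xi$ and over all fermionic states of a given density. The density is arbitrary in three dimensions, and is one atom per cell in two. We show that for large $v$ this state has $X=0$ and satisfies the hypothesis of Eq.~(\ref{infinite}).

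Any state has energy at least $-v-|h|+h^2/2\lambda$. Taking $h=\lambda$ and filling the lowest band uniformly gives at most $-v-\lambda/2+O(\sqrt v)$, as one sees from trial functions localized in the wells. The minimizer therefore has $(|h|-\lambda)^2/\lambda=O(\sqrt v)$, so $|h|/v\to1/2\mathcal C$. Choose $h>0$. The potential then has one nondegenerate minimum per cell, and exceeds its minimum by an amount of order $v$ outside unit disks around these points.

Let $d_1$ and $d_2$ be the lowest Dirichlet levels in a disk of radius 2 around a minimum. They do not depend on ${\bf q}$. The harmonic approximation \cite{Simon} gives $d_1=-v-h+O(\sqrt v)$ and $d_2-d_1\ge c\sqrt v$. Since $e\le d_1$, the lowest Bloch state has weight $O(v^{-1/2})$ outside the unit disks. Apply the localization formula $H=\sum_j(\chi_jH\chi_j-|\nabla\chi_j|^2)$, where $\chi_1^2+\chi_2^2=1$ and $\chi_1$ falls from 1 to 0 between radii 1 and 2. It gives $e\ge d_1-O(v^{-1/2})$, and places the second band above $d_2-O(1)$. So the width of the lowest band tends to zero while the gap diverges.

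In two dimensions the ground state then fills the lowest band, and $\rho=1$. In three dimensions, let $n_z$ be the number of atoms per cell and per unit length. For large $v$ only the lowest band is occupied, and
\begin{equation}
\rho({\bf q})=\frac{\sqrt{\mu-e({\bf q})}}{\pi n_z},
\end{equation}
where $\mu$ is the chemical potential. This function is continuous and tends uniformly to 1 as $v\to\infty$, whatever the density. In both cases the minimizer is a steady state with $\gamma_{\bf q}=\rho P$ and $h>0$. By uniqueness it has $\xi=\xi_*$, and so $X=0$.

Start at such a large $v_2$ and choose any $v_1>0$. Equation (\ref{infinite}) gives $f=\infty$ on the whole interval. Equation (\ref{adiabatic}) then shows that, after a slow ramp to $v_1$, the field remains within $O(\sqrt r)$ of $\xi_*(v_1)>0$ forever. The hysteresis loop extends to zero pump, which is result (iii). A small initial excitation, such as a thermal population of higher bands, enters only through $X(0)$.

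As $v_1\to0$, the Fermi sea of a gas with $\rho=1$ becomes the prism $|k_x|+|k_y|<1$, $|k_z|<\pi n_z$. Its side faces are connected by the momentum transfers $(\pm1,\pm1,0)$. Additional atoms only lengthen the prism, so Pauli blocking does not weaken the response per atom.

\textit{The Residual Lattice.} We finally restore the term $-b\cos^2x$, with $b=|U_0||\alpha|^2$, and let $D=-\Delta_c-N|U_0|\langle\cos^2x\rangle$. We assume a bare detuning $-\Delta_c>N|U_0|$, and that $\rho$ satisfies the hypothesis of Eq.~(\ref{infinite}). For every $v>0$, the normal state is still unstable and a superradiant steady state still exists.

Neither correction affects the linearization about $\alpha=0$. A mode growing as $e^{\Gamma t}$ obeys
\begin{equation}
\Gamma^2+2\kappa\Gamma+\omega^2=2\lambda\omega^2\int_{\bf q}\rho\sum_{m>1}\frac{|W_{m1}|^2\omega_m}{\omega_m^2+\Gamma^2}.
\end{equation}
The right side diverges as $\Gamma\to0^+$ and vanishes as $\Gamma\to\infty$. Hence there is a root $\Gamma>0$.

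For the steady state, treat $h$ and $D$ as unknowns, with $b=h^2\omega^2/4vD^2$. The Perron-Frobenius argument still applies, so the lowest-band averages are continuous for $h>0$. The band energy is concave in $h$ at fixed $b$, and the new term lowers it by at most $b$. Thus $\Theta/h\ge[G(s)-b]/s$, which diverges as $h\to0$, uniformly for $-\Delta_c-N|U_0|\le D\le-\Delta_c$. So $\lambda\Theta-h$ is positive for small $h$ and negative for large $h$. The function $-\Delta_c-N|U_0|\langle\cos^2x\rangle-D$ has opposite signs at the two ends of the range of $D$. By the Poincar\'e-Miranda theorem the two functions have a common zero with $h>0$, which is the required steady state.

\textit{Final Remark.} The finite thresholds of two- and three-dimensional Fermi gases are a consequence of the equilibrium shape of the FS. The same atoms in the same cavity order at arbitrarily weak pumping once a ramp has given them a faceted one. The resulting state is stable under the collisionless dynamics, but it is not the ground state. We have not proved uniqueness or adiabatic following with the residual lattice present.

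Our limits are taken in the order $N\to\infty$ and then $r\to0$, at fixed final pump. Heuristically, the ramp must be slow compared with the gap, which is of order $h_*$. Equation (\ref{photons}) then suggests that the lowest attainable pump decreases as the inverse logarithm of the ramp time. Confinement in the plane and $p$-wave collisions relax $\rho$, and cavity noise heats the gas on a time proportional to $N$ \cite{kinetics}. A large spin-polarized gas in a box trap is therefore the natural setting in which to compare upward and downward ramps.

\end{document}
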